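\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Oblique Anchoring and Boojums:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alama, Bronsard and Golovaty showed that minimizers of a planar
Ginzburg--Landau energy with oblique weak anchoring develop either interior
vortices or pairs of boundary defects (``boojums''), according to the strength
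of the anchoring. We give a short, self-contained proof. An induction on dyadic
values of the length scale reduces the problem to minimizers with bounded
penalty terms, and for these the sharp lower bound is obtained by integrating
over one family of circles. Neither $\eta$-compactness nor the growth and
merging of vortex balls is needed, and the critical strength is covered as
well. We also show that the convergence of gradients, which holds in the
interior, does not in general extend to the boundary.
\end{abstract}

\section{Introduction}

This paper concerns the defects of a thin nematic film whose director prefers to
meet the edge of the film at a fixed oblique angle. Alama, Bronsard and Golovaty
\cite{ABG} derived a two-dimensional model for such a film from the
Landau--de~Gennes theory and determined which defects its minimizers carry. Our
purpose is to give a simpler proof of their theorem.

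We first recall the problem. Let $\Om\subset\R^2\simeq\C$ be bounded and simply
connected, with $C^2$ boundary $\Gamma$, oriented counterclockwise, and outer
normal $\nu$. Fix $\alpha\in(0,\frac\pi2)$, $s\in(0,1]$, and a $C^1$ map
$g:\Gamma\to\mathbb S^1$ of degree $\DD>0$. Locally we write $g=e^{i\gamma}$.
For $0<\eps\le1$ put $\delta=\eps^s\ge\eps$, and for $u\in H^1(\Om;\C)$ let
\begin{gather*}
E_\eps(u)=\frac12\int_\Om|\nabla u|^2+P_\eps(u),\qquad
P_\eps(u)=\frac1{4\eps^2}\int_\Om(|u|^2-1)^2+\frac1{2\delta}\int_\Gamma W(u,g),\\
W(u,g)=\tfrac12(|u|^2-1)^2+[(u,g)-\cos\alpha]^2,
\end{gather*}
where $(u,v)=\operatorname{Re}u\bar v$. We call $P_\eps$ the \emph{penalty}.
Minimizers exist by the direct method, and we set $m(\eps)=\min E_\eps$.

The density $W$ vanishes exactly when $u=ge^{\pm i\alpha}$. Consider a limiting
map $u_*=e^{i\varphi_*}$ which satisfies this condition on both sides of a point
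$y\in\Gamma$, so that $\varphi_*-\gamma$ is constant on each side. The point $y$
is a \emph{light boojum} if $\varphi_*-\gamma$ drops by $2\alpha$ as we pass $y$
along $\Gamma$, and a \emph{heavy boojum} if it drops by $2\pi-2\alpha$. A
light--heavy pair thus has total degree $-1$, and it absorbs one unit of the
winding of $g$ at a cost of $2\pi C_\alpha|\ln\delta|$, where
\[
C_\alpha=\Big(\frac\alpha\pi\Big)^2+\Big(1-\frac\alpha\pi\Big)^2
\in\big(\tfrac12,1\big).
\]
An interior vortex does the same at a cost of $\pi|\ln\eps|$. Accordingly we set
$\mu=\min\{1,2sC_\alpha\}$.

\begin{theorem}\label{main}
We have $m(\eps)=\pi\mu\DD|\ln\eps|+O(1)$. Let $\eps_n\to0$ and let $u_n$
minimize $E_{\eps_n}$. Then there are a finite set $\Sigma\subset\bar\Om$ and an
$\mathbb S^1$-valued harmonic map $u_*$, with $W(u_*,g)=0$ on
$\Gamma\setminus\Sigma$, such that along a subsequence
\[
u_n\to u_*\quad\text{in }H^1_{\rm loc}\cap C^0_{\rm loc}(\bar\Om\setminus\Sigma)
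\text{ and in }C^{1,\beta}_{\rm loc}(\Om\setminus\Sigma)
\text{ for all }\beta\in(0,1).
\]
\begin{itemize}
\item[(a)] If $s>\frac1{2C_\alpha}$, then $\Sigma$ consists of $\DD$ points
$p_1,\dots,p_\DD\in\Om$, each a vortex of degree $1$.
\item[(b)] If $s<\frac1{2C_\alpha}$, then $\Sigma$ consists of $2\DD$ points
$y_1,\tilde y_1,\dots,y_\DD,\tilde y_\DD$, in this order along $\Gamma$. Each
$y_j$ is a light boojum and each $\tilde y_j$ is a heavy boojum.
\item[(c)] If $s=\frac1{2C_\alpha}$, then for some $k\in\{0,\dots,\DD\}$ the set
$\Sigma$ consists of $k$ vortices as in (a) and $\DD-k$ pairs as in (b).
\end{itemize}
\end{theorem}

Parts (a) and (b) are Theorem~1.1 of \cite{ABG}, under the same hypotheses, with
one difference. There, the H\"older convergence of the gradients is stated on
$\bar\Om\setminus\Sigma$, that is, up to $\Gamma$. In that form the statement is
false, even for smooth data. Proposition~\ref{layer} shows that $C^1$
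convergence up to $\Gamma$ always fails in case (b), and can fail in case (a).
We therefore prove $C^{1,\beta}$ convergence in the interior, and $H^1$ and
uniform convergence up to $\Gamma$. All other assertions are proved as stated in
\cite{ABG}. Part (c) is not pursued there, and needs no extra work here.

The proof in \cite{ABG} begins with a gradient bound obtained by blow-up and an
$\eta$-compactness theorem at the boundary, based on localized Pohozaev
identities. It then estimates the energy of each type of defect, proves a degree
inequality by induction, and adapts the construction of Jerrard \cite{Je} and
Sandier \cite{Sa} to balls which grow at two different speeds and merge. Our
argument rests on a different observation: \emph{the sharp lower bound need only
be proved for minimizers with bounded penalty}. Indeed, if the penalty is large,
then $m(\eps)$ exceeds $m(2\eps)$ by more than $\pi\mu\DD\ln2$, and the bound at
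$\eps$ follows from the bound at $2\eps$. If the penalty is bounded, then the
defects lie near a bounded number of points, and it suffices to integrate over
circles around these points. The degree inequality becomes a count of the gaps
between the wells of $W$. Apart from Sobolev inequalities and linear elliptic
estimates, we use no outside results.

Several ingredients are classical. The comparison of $E_\eps$ with $E_{2\eps}$
is due to del~Pino and Felmer \cite{dPF}, who used it in the Dirichlet problem
to pass from sharp energy bounds to a bound on the penalty. Earlier, Struwe
\cite{St} had bounded the penalty along a suitable sequence $\eps_n$ by using
the monotonicity of $m(\eps)$. We run the comparison as an induction which
yields both bounds. The passage from a bounded penalty to finitely many bad
discs, and lower bounds on annuli, go back to Bethuel, Brezis and H\'elein
\cite{BBH2}, and our interior estimates follow the splitting into phase and
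modulus in \cite{BBH1}.

Boundary defects in related models were studied by Moser \cite{Mo} and Kurzke
\cite{Ku} for ferromagnetic films, and in \cite{ABGS,ABvB} for nematics. Ignat
and Kurzke \cite{IK} obtained a second order $\Gamma$-expansion for tangential
anchoring, in a regime where interior vortices are too costly to appear. The
core of a light boojum is described in \cite{ABM}.

The paper is arranged as follows. Section~\ref{s:upper} contains the upper bound
and the a priori estimates. In Section~\ref{s:cover} we enclose the defects in
discs, and in Section~\ref{s:count} we count their charges. Section~\ref{s:lower}
gives the lower bound and the dyadic induction. Theorem~\ref{main} is proved in
Section~\ref{s:proof}. Section~\ref{s:layer}, which is not needed for that
proof, treats the failure of $C^1$ convergence at $\Gamma$.

\section{Upper bounds}\label{s:upper}

We write $E_\eps(u;U)$ and $P_\eps(u;U)$ when the integrals are restricted to
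$\Om\cap U$ and $\Gamma\cap U$, and $B_r(A)=\bigcup_{a\in A}B_r(a)$. Constants
$C$ do not depend on $\eps$. We fix $r_0\in(0,1)$ such that, for $a\in\Gamma$
and $r\le r_0$, the set $\Gamma\cap B_r(a)$ is an arc of length at most $Cr$,
running from a point $x^-$ to a point $x^+$, and $\Om\cap\partial B_r(a)$ is an
arc of length at most $\pi r+Cr^2$ with the same endpoints.

The test functions below are closed-form versions of those in
\cite{BBH2,Ku,ABG}.

\begin{lemma}\label{upper}
$m(\eps)\le\pi\mu\DD|\ln\eps|+C$.
\end{lemma}

\begin{proof}
Since $m$ is nonincreasing, we may assume that $\eps$ is small. Take distinct
points $p_1,\dots,p_\DD\in\Om$ and let
\[
v=e^{i\psi}\prod_j\frac{x-p_j}{\max\{|x-p_j|,\eps\}}.
\]
As $\deg g=\DD$, we can choose $\psi$ Lipschitz and independent of $\eps$ so
that $v=ge^{i\alpha}$ on $\Gamma$. Then $E_\eps(v)\le\pi\DD|\ln\eps|+C$.

Next take points $z_1,\dots,z_{2\DD}$ in order on $\Gamma$, and put
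$q_j=\frac\alpha\pi$ for odd $j$ and $q_j=1-\frac\alpha\pi$ for even $j$. As
$\sum q_j=\DD$, there is a piecewise $C^1$ function $\phi$ on $\Gamma$ with
$e^{i\phi}=ge^{\pm i\alpha}$ whose only jumps are $-2\pi q_j$ at $z_j$. Let
$\vartheta_j$ be a branch of $\arg(x-z_j)$ on $\bar\Om\setminus\{z_j\}$. Along
the $C^2$ curve $\Gamma$ it has a bounded derivative away from $z_j$, where it
jumps by $-\pi$. Hence $\phi-\sum2q_j\vartheta_j$ is the trace of a Lipschitz
function $\psi$. The map
\[
v=\exp i\Big(\psi+\sum_j2q_j\vartheta_j\min\{1,|x-z_j|/\delta\}\Big)
\]
has modulus one, and $W(v,g)=0$ outside the discs $B_\delta(z_j)$. So
$P_\eps(v)\le C$. Also $|\nabla v|\le C/\delta$ in these discs, and
$|\nabla v|\le C+\sum2q_j/|x-z_j|$ outside them. Therefore
$E_\eps(v)\le2\pi\sum q_j^2\,|\ln\delta|+C=2\pi sC_\alpha\DD|\ln\eps|+C$.
\end{proof}

Let $u$ be a minimizer. The function $\rho\mapsto W(\rho e^{it},g)$ is
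increasing for $\rho\ge2$, so truncation shows that $|u|\le2$. The
Euler--Lagrange equations are
\begin{equation}\label{EL}
\Delta u=\eps^{-2}(|u|^2-1)u\ \text{ in }\Om,\qquad
\partial_\nu u=-\delta^{-1}F\ \text{ on }\Gamma,
\end{equation}
where $F=(|u|^2-1)u+[(u,g)-\cos\alpha]g\in H^{1/2}(\Gamma)$. By the regularity
theory for the Neumann problem in $C^2$ domains \cite[Chapter~2]{Gr}, we have
$u\in H^2(\Om)$ and
\begin{equation}\label{H2}
\|u\|_{H^2}\le C\big(\|\Delta u\|_{L^2}+\|\partial_\nu u\|_{H^{1/2}(\Gamma)}
+\|u\|_{L^2}\big).
\end{equation}

From here through Proposition~\ref{lower} we assume that
\begin{equation}\label{HK}
u\text{ minimizes }E_\eps\quad\text{and}\quad P_\eps(u)\le K,
\end{equation}
and we allow constants to depend on $K$.

\begin{lemma}\label{apriori}
We have $\int_\Gamma|\partial_\tau u|^2\le C/\delta$, where $\tau$ is the unit
tangent, and $\int_\Om|\nabla u|^4\le C/\eps^2$.
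\end{lemma}

\begin{proof}
Let $e_\eps=\frac12|\nabla u|^2+\frac1{4\eps^2}(|u|^2-1)^2$. By \eqref{EL}, the
tensor $T_{ij}=(\partial_iu,\partial_ju)-e_\eps\delta_{ij}$, which lies in
$W^{1,1}(\Om)$, is divergence free. Testing it with a field
$X\in C^1(\bar\Om;\R^2)$ equal to $\nu$ on $\Gamma$ gives Rellich's identity
$\int_\Gamma(|\partial_\nu u|^2-e_\eps)=\int_\Om T:DX$. Since $|F|^2\le CW(u,g)$,
we have $\|F\|_{L^2(\Gamma)}^2\le C\delta$. With Lemma~\ref{upper} this yields
\[
\int_\Gamma|\partial_\tau u|^2\le\int_\Gamma|\partial_\nu u|^2+CE_\eps(u)
\le C/\delta .
\]
It follows that $\|F\|_{H^1(\Gamma)}^2\le C/\delta$, and so
$\|F\|_{H^{1/2}(\Gamma)}\le C$ by interpolation. Also
$\|\Delta u\|_{L^2}\le C/\eps$ by \eqref{HK}. Thus \eqref{H2} gives
$\|u\|_{H^2}\le C/\eps$, and we conclude with the Gagliardo--Nirenberg
inequality $\|\nabla u\|_{L^4}^2\le C\|u\|_{L^\infty}\|u\|_{H^2}$.
\end{proof}

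\section{Covering the defects}\label{s:cover}

The two wells of $W$ are nondegenerate, because $\sin\alpha\ne0$. Thus, if
$w=|w|\,ge^{i(\theta+b)}$ with $\theta\in\{\pm\alpha\}$, $|b|\le\frac\alpha2$ and
$\frac12\le|w|\le2$, then
\begin{equation}\label{wells}
C^{-1}W(w,g)\le(1-|w|)^2+b^2\le CW(w,g).
\end{equation}
Fix $\eta_0>0$ so small that every $w$ with $W(w,g)\le\eta_0$ has this form. A
point $x\in\bar\Om$ is \emph{bad} if $|u(x)|<\frac12$, or if $x\in\Gamma$ and
$W(u(x),g(x))>\eta_0$. At the points of $\Gamma$ which are not bad, $u$
determines a locally constant function $\theta$ and a continuous function $b$.

\begin{lemma}\label{quantum}
For each $\eta>0$ there is $c=c(\eta,K)>0$ with the following properties. If
$x\in\bar\Om$ and $\big||u(x)|-1\big|>\eta$, then
$P_\eps(u;B_{\eps/4}(x))\ge c$. If $x\in\Gamma$ and $W(u(x),g(x))>\eta$, then
$P_\eps(u;B_{\delta/4}(x))\ge c$.
\end{lemma}

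\begin{proof}
By Lemma~\ref{apriori} and the Sobolev embeddings,
$|u(x)-u(y)|^2\le C|x-y|/\eps$ in $\bar\Om$ and
$|u(x)-u(y)|^2\le C|x-y|/\delta$ on $\Gamma$. So the first inequality persists,
with $\eta/2$ in place of $\eta$, on a set of area comparable to $\eps^2$ around
$x$. The second persists on an arc of length comparable to $\delta$.
\end{proof}

Choose a maximal $\frac\eps2$-separated subset of $\{|u|<\frac12\}$ and a
maximal $\frac\delta2$-separated subset of $\{x\in\Gamma:W(u,g)>\eta_0\}$. For
each chosen point, add a nearest point of $\Gamma$. Call the resulting set $A$.
By Lemma~\ref{quantum} and \eqref{HK}, \emph{the number of points of $A$ is
bounded in terms of $K$}.

We say that $r\in[\eps,r_0]$ is \emph{regular}, and write $r\in\RR$, if no
distance between two points of $A$ lies in $[r/4,4r]$. Each pair of points
excludes an interval of logarithmic length at most $\ln16$, so
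\begin{equation}\label{irreg}
\int_{[\eps,r_0]\setminus\RR}\frac{dr}r\le C.
\end{equation}
For $r\in\RR$, the relation $|a-a'|<r/4$ is an equivalence relation on $A$.
Order $A$ once and for all, with the points of $\Gamma$ first, and let $A_r$
consist of the first point of each class. The classes become coarser as $r$
increases, so $A_{r'}\subset A_r$ when $r<r'$.

\begin{lemma}\label{discs}
\begin{itemize}
\item[(i)] For $r\in\RR$, the points of $A_r$ are more than $4r$ apart, and
those in $\Om$ are more than $4r$ from $\Gamma$.
\item[(ii)] For $r\in\RR$, the set $B_{3r/4}(A_r)$ contains $\{|u|<\frac12\}$.
If $r\ge\delta$, it contains all bad points.
\item[(iii)] The circles $\partial B_r(a)$, with $r\in\RR$ and $a\in A_r$, are
pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Points in different classes are more than $4r$ apart. If $a\in A_r\cap\Om$, then
$A$ contains a point of $\Gamma$ nearest to $a$. This point precedes $a$, so it
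lies in another class. This proves (i), and (ii) follows from the maximality in
the choice of $A$. For (iii), suppose that $\partial B_r(a)$ meets
$\partial B_{r'}(a')$, where $r\le r'$ and $d=|a-a'|>0$. Both centers lie in
$A_r$, so $d>4r$ and $r'\le r+d<\frac54d$. But also $d\le2r'$, so $r'$ is not
regular, a contradiction.
\end{proof}

For $r\in\RR$, let $\BB_r$ be the family of discs $B_r(a)$ with $a\in A_r$ if
$r\ge\delta$, and with $a\in A_r\cap\Om$ if $r<\delta$.

\section{Counting the defects}\label{s:count}

A disc $B$ is an \emph{interior disc} if $\bar B\subset\Om$, and a
\emph{boundary disc} if it is centered on $\Gamma$ and has radius at most $r_0$.
Suppose that $\bar\Om\cap\partial B$ contains no bad point, as is the case for
the discs of $\BB_r$. The \emph{charge} $q(B)$ of an interior disc is the degree
of $u$ on $\partial B$. For a boundary disc, choose a continuous phase $\varphi$
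of $u$ on $\bar\Om\cap\partial B$ and a continuous phase $\gamma$ of $g$ on
$\Gamma\cap\bar B$, and set
\begin{equation}\label{charge}
2\pi q(B)=(\varphi-\gamma-b)(x^-)-(\varphi-\gamma-b)(x^+).
\end{equation}
Then $2\pi q(B)\equiv\theta(x^-)-\theta(x^+)$ modulo $2\pi$. Charges thus lie in
a discrete set, and they do not change when the disc is moved continuously among
discs of the same type whose circles avoid the bad points.

The inequality in the next lemma is the degree lemma of \cite[Section~6]{ABG}.

\begin{lemma}\label{degree}
Let $r\in\RR$, $r\ge\delta$. Let $q_1,\dots,q_J$ be the charges of the boundary
discs of $\BB_r$, in order along $\Gamma$, and let $\DD^b\in\Z$ be $\DD$ minus
the sum of the charges of the interior discs. Then
\[
\sum_jq_j^2\ge C_\alpha|\DD^b|.
\]
If equality holds and $\DD^b\ge0$, then exactly $2\DD^b$ of the $q_j$ are
nonzero, and these are alternately $\frac\alpha\pi$ and $1-\frac\alpha\pi$.
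\end{lemma}

\begin{proof}
Remove the discs of $\BB_r$ from $\bar\Om$. The map $u$ does not vanish on what
remains, so its phase has total increment zero along the boundary of this
region. On each remaining arc of $\Gamma$, the increment of the phase equals
that of $\gamma+b$. Comparing with \eqref{charge}, we see that the charges of
all the discs add up to $\DD$. That is, $\sum q_j=\DD^b$.

The set $\Lambda=\{\pm\alpha\}+2\pi\Z$ divides $\R$ into gaps whose lengths are
alternately $2\alpha$ and $2\pi-2\alpha$. Let $t_0$ be the value of $\theta$
just before the first disc, and put $t_j=t_{j-1}-2\pi q_j$. Then $(t_j)$ is a
walk in $\Lambda$ from $t_0$ to $t_0-2\pi\DD^b$, so it must cross $|\DD^b|$ gaps
of each length. The square of a step is at least the sum of the squared lengths
of the gaps which it crosses. Hence
\[
\sum_j(2\pi q_j)^2\ge|\DD^b|\big((2\alpha)^2+(2\pi-2\alpha)^2\big)
=4\pi^2C_\alpha|\DD^b| .
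\]
Equality forces the walk to be monotone and to cross one gap at a time.
\end{proof}

The cost of the defects at a scale $r\in\RR$ is measured by
\[
Q(r)=\sum_{B\in\BB_r\text{ interior}}q(B)^2
+2\sum_{B\in\BB_r\text{ boundary}}q(B)^2 .
\]
We say that $\BB_r$ is \emph{of type $k$} if its nonzero charges are $k$
interior charges equal to $1$, and $2(\DD-k)$ boundary charges which are
alternately $\frac\alpha\pi$ and $1-\frac\alpha\pi$. In that case $Q(r)$ equals
\[
Q_k=k+2C_\alpha(\DD-k)<2\DD .
\]

\begin{lemma}\label{cost}
There is $k\in\{0,\dots,\DD\}$ such that, for $r\in\RR$,
\[
Q(r)\ge k\ \text{ if }r<\delta,\qquad Q(r)\ge Q_k\ \text{ if }r\ge\delta .
\]
If $r\ge\delta$ and $Q(r)=Q_k$, then $\BB_r$ is of type $k$.
\end{lemma}

\begin{proof}
Let $\ell(r)$ be the sum of $|q(B)|$ over the interior discs of $\BB_r$. This
function is nonincreasing on $\RR$. Indeed, let $r<r'$ and $a'\in A_{r'}\cap\Om$.
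Each $a\in A_r$ satisfies $|a-a'|<r'/4$ or $|a-a'|>4r'$. So $B_r(a)$ is either
an interior disc contained in $B_{2r'}(a')$, or is disjoint from $B_{2r'}(a')$.
By Lemma~\ref{discs}, $q(B_{r'}(a'))=q(B_{2r'}(a'))$ is the sum of the charges
of the discs of the first kind, and the discs $B_{2r'}(a')$ are disjoint. Hence
$\ell(r')\le\ell(r)$.

Let $k$ be the largest value of $\min\{\ell(r),\DD\}$ over regular $r\ge\delta$,
with $k=0$ if there is no such $r$. For $r<\delta$ we have
$Q(r)\ge\ell(r)\ge k$. For $r\ge\delta$, Lemma~\ref{degree} gives
\[
Q(r)\ge\ell(r)+2C_\alpha|\DD^b|\ge\ell(r)+2C_\alpha(\DD-\ell(r))_+\ge Q_k .
\]
The last step holds because $\ell\mapsto\ell+2C_\alpha(\DD-\ell)_+$ is strictly
decreasing on $[0,\DD]$ and strictly increasing afterwards, while either
$\ell(r)\le k$ or $\ell(r)>k=\DD$. If equality holds throughout, then
$\ell(r)=k$, all interior charges are $0$ or $1$, $\DD^b=\DD-k$, and equality
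holds in Lemma~\ref{degree}.
\end{proof}

\section{Energy lower bound}\label{s:lower}

Put $\tilde Q(r)=\min\{Q(r),2\DD\}$. Since $k\le Q_k<2\DD$, the inequalities of
Lemma~\ref{cost} also hold for $\tilde Q$.

\begin{proposition}\label{lower}
Assume \eqref{HK}, and let $k$ be as in Lemma~\ref{cost}. For
$\delta\le R\le r_0$,
\begin{multline*}
\frac12\int_{\Om\cap B_R(A)}|\nabla u|^2\ge
\pi\big[k+2sC_\alpha(\DD-k)\big]|\ln\eps|\\
+\pi\int_{\RR\cap[\delta,R]}\big(\tilde Q(r)-Q_k\big)\frac{dr}r-C(1+|\ln R|).
\end{multline*}
\end{proposition}

\begin{proof}
Where $|u|\ge\frac12$, a local phase $\varphi$ of $u$ satisfies
\[
|\nabla\varphi|^2\le|u|^{-2}|\nabla u|^2
\le|\nabla u|^2+4\big|1-|u|^2\big|\,|\nabla u|^2 .
\]
The integral of the last term over $\Om$ is at most
$4\|1-|u|^2\|_{L^2}\|\nabla u\|_{L^4}^2\le C$, by \eqref{HK} and
Lemma~\ref{apriori}. Polar coordinates and Lemma~\ref{discs}(iii) now give
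\[
\frac12\int_{\Om\cap B_R(A)}|\nabla u|^2\ge
\int_{\RR\cap[\eps,R]}\sum_{B\in\BB_r}I(B)\,\frac{dr}r-C,
\qquad I(B)=\frac r2\int_{\Om\cap\partial B}|\nabla\varphi|^2 .
\]
For an interior disc of charge $q$, the Cauchy--Schwarz inequality gives
$I(B)\ge\pi q^2$. For a boundary disc, \eqref{charge} and \eqref{wells} show
that the increment of $\varphi$ along $\Om\cap\partial B$ differs from $2\pi q$
by at most
\[
\xi=C\Big(r+\sqrt{W(u,g)(x^-)}+\sqrt{W(u,g)(x^+)}\Big).
\]
Replacing $|q|$ by $\min\{|q|,\sqrt\DD\}$ before expanding the square, we get
\[
I(B)\ge\frac{(2\pi|q|-\xi)_+^2}{2\pi(1+Cr)}\ge\pi\min\{2q^2,2\DD\}-C\xi .
\]
Boundary discs occur only for $r\ge\delta$. For each of the boundedly many
centers $a\in A\cap\Gamma$, the Cauchy--Schwarz inequality and \eqref{HK} give
\[
\int_\delta^{r_0}\xi\,\frac{dr}r
\le C+C\Big(\int_\Gamma W(u,g)\Big)^{1/2}\delta^{-1/2}\le C.
\]
Consequently
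\[
\frac12\int_{\Om\cap B_R(A)}|\nabla u|^2\ge
\pi\int_{\RR\cap[\eps,R]}\tilde Q(r)\frac{dr}r-C .
\]
It remains to use $\tilde Q\ge k$ for $r<\delta$, the bound \eqref{irreg}, and
the identity
\[
k\ln\frac\delta\eps+Q_k\ln\frac R\delta
=\big[k+2sC_\alpha(\DD-k)\big]|\ln\eps|-Q_k|\ln R|.\qedhere
\]
\end{proof}

We now remove the hypothesis on the penalty.

\begin{proposition}\label{dyadic}
For all $\eps\in(0,1]$ we have $m(\eps)\ge\pi\mu\DD|\ln\eps|-C$, and every
minimizer $u$ of $E_\eps$ satisfies $P_\eps(u)\le C$.
\end{proposition}

\begin{proof}
Let $f(\eps)=m(\eps)-\pi\mu\DD|\ln\eps|$, which is bounded above by
Lemma~\ref{upper}. Since $k+2sC_\alpha(\DD-k)\ge\mu\DD$,
Proposition~\ref{lower} with $R=r_0$ shows that
\begin{equation}\label{cond}
f(\eps)\ge-C_K\quad\text{whenever some minimizer of $E_\eps$ has }
P_\eps\le K.
\end{equation}
(For $\delta>r_0$ this is trivial, because $m\ge0$.) Let $\eps\le\frac12$ and
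let $u$ minimize $E_\eps$. Then
$m(2\eps)\le E_{2\eps}(u)\le m(\eps)-(1-2^{-s})P_\eps(u)$, that is,
\begin{equation}\label{double}
(1-2^{-s})P_\eps(u)\le f(\eps)-f(2\eps)+\pi\mu\DD\ln2 .
\end{equation}
Take $K=\pi\mu\DD\ln2/(1-2^{-s})$. If $f(\eps)\le f(2\eps)$, then
$P_\eps(u)\le K$ by \eqref{double}, and \eqref{cond} applies. So in every case
\[
f(\eps)\ge\min\{f(2\eps),-C_K\}.
\]
As $f$ is bounded on $[\frac12,1]$, induction shows that it is bounded below on
$(0,1]$. Now \eqref{double} bounds $P_\eps(u)$ for $\eps\le\frac12$, and
Lemma~\ref{upper} does so for $\eps>\frac12$.
\end{proof}

Thus all minimizers satisfy \eqref{HK} with a single constant $K$. Comparing
Proposition~\ref{lower} with Lemma~\ref{upper}, we obtain the following.

\begin{corollary}\label{cor}
Let $u$ be a minimizer, with $\eps$ small. Then $k=\DD$ if $2sC_\alpha>1$, and
$k=0$ if $2sC_\alpha<1$. Moreover, for all $s$ and for $\delta\le R\le r_0$,
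\[
\int_{\RR\cap[\delta,r_0]}\big(\tilde Q(r)-Q_k\big)\frac{dr}r\le C,
\qquad E_\eps\big(u;\R^2\setminus B_R(A)\big)\le C(1+|\ln R|).
\]
\end{corollary}

\section{Proof of the Main Theorem}\label{s:proof}

The expansion of $m(\eps)$ follows from Lemma~\ref{upper} and
Proposition~\ref{dyadic}. We write $E_n$ and $P_n$ for $E_{\eps_n}$ and
$P_{\eps_n}$, and we pass to subsequences without relabeling.

\medskip\noindent\emph{Step 1: The singular set.}
We may assume that $k$ does not depend on $n$, and that the sets $A$ associated
with $u_n$ converge, point by point, to a finite set $S\subset\bar\Om$. The bad
points accumulate only at $S$. By Corollary~\ref{cor}, for each small
$\sigma>0$,
\begin{equation}\label{outside}
\limsup_nE_n\big(u_n;\R^2\setminus B_\sigma(S)\big)\le C(1+|\ln\sigma|).
\end{equation}
Fix $r_1\le r_0$ such that $5r_1$ is less than the distances between the points
of $S$, and less than the distances from the points of $S\cap\Om$ to $\Gamma$.
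Let $0<\sigma<r_1$. For large $n$, every $r\in[\sigma,r_1]$ is regular, and
$A_r$ has exactly one point near each $z\in S$. This point lies on $\Gamma$ if
and only if $z$ does, because $A$ contains a nearest boundary point for each of
its points and boundary points come first. By deformation, the corresponding
disc of $\BB_r$ has the same charge $q_z$ as $B_{r_1}(z)$. So $Q$ is constant on
$[\sigma,r_1]$, and Corollary~\ref{cor} gives
\[
\limsup_n\big(\tilde Q(r_1)-Q_k\big)\ln(r_1/\sigma)\le C .
\]
Letting $\sigma\to0$, we find that $Q(r_1)\to Q_k$. The charges are bounded and
lie in a discrete set, so we may assume that they do not depend on $n$. Then
$Q(r_1)=Q_k$, and by Lemma~\ref{cost} the charges $(q_z)_{z\in S}$ are of type
$k$. We set $\Sigma=\{z\in S:q_z\ne0\}$.

\medskip\noindent\emph{Step 2: Convergence in $H^1$.}
Fix $x_0\in\bar\Om\setminus\Sigma$, which may belong to $S$. Write
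$B_r=B_r(x_0)$ and $\omega_r=\Om\cap B_r$. Choose $R\le r_1$ such that
$\bar B_R\cap S\subset\{x_0\}$, and $\bar B_R\subset\Om$ if $x_0\in\Om$. It
suffices to prove convergence near $x_0$, since a countable cover and a diagonal
argument then give it on $\bar\Om\setminus\Sigma$. When $x_0\in\Om$, the
statements below about $\Gamma$ are void.

For each $\sigma>0$ and large $n$, the ring $\bar\omega_R\setminus B_\sigma$
contains no bad point, and $q(B_R)=0$. Hence $u_n=\rho_ne^{i\varphi_n}$ on this
ring, with a single-valued phase. By \eqref{charge} we can arrange that
$\varphi_n=\gamma+\theta+b_n$ on both of its arcs on $\Gamma$, with the same
constant $\theta\in\{\pm\alpha\}$ for all $n$. If $x_0\in\Om$, we instead choose
$\varphi_n$ with bounded mean on $\omega_R\setminus B_{R/2}$. By \eqref{outside}
and Poincar\'e's inequality, we may assume that
$\varphi_n\rightharpoonup\varphi_*$ in $H^1(\omega_R\setminus\bar B_\sigma)$ for
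every $\sigma$. Since the penalty is bounded, $\rho_n\to1$ in $L^2$ and
$\varphi_*=\gamma+\theta$ on $\Gamma\cap B_R$.

Let $\zeta\in H^1(\omega_R;\R)$ equal $\gamma+\theta$ on $\Gamma\cap B_R$. Let
$R/2\le r<r'\le R$ and $V=B_{r'}\setminus B_r$. Take a cutoff $\chi$ equal to
$1$ on $B_r$ and to $0$ outside $B_{r'}$, with $0\le\chi\le1$ and
$|\nabla\chi|\le1/(r'-r)$. Define $v_n=e^{i\zeta}$ in $B_r$, $v_n=u_n$ outside
$B_{r'}$, and
\[
v_n=\big(\chi+(1-\chi)\rho_n\big)\,e^{i(\chi\zeta+(1-\chi)\varphi_n)}
\quad\text{in }V .
\]
Then $P_n(v_n;B_r)=0$, and $P_n(v_n;V)\le CP_n(u_n;V)$ by \eqref{wells}. In $V$,
\[
|\nabla v_n|^2\le C\big(|\nabla u_n|^2+|\nabla\zeta|^2\big)
+C\,\frac{(1-\rho_n)^2+(\varphi_n-\zeta)^2}{(r'-r)^2}.
\]
By minimality, $E_n(u_n;B_{r'})\le E_n(v_n;B_{r'})$. Therefore, with $C$
independent of $r$ and $r'$,
\begin{multline}\label{compare}
\limsup_nE_n(u_n;B_r)\le\frac12\int_{\omega_r}|\nabla\zeta|^2
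+C\limsup_nE_n(u_n;V)\\
+C\int_{\Om\cap V}\Big(|\nabla\zeta|^2+\frac{(\varphi_*-\zeta)^2}{(r'-r)^2}\Big).
\end{multline}

We use \eqref{compare} twice. With a Lipschitz $\zeta$, it shows together with
\eqref{outside} that $E_n(u_n;B_R)$ is bounded. So
$u_n\rightharpoonup u_*=e^{i\varphi_*}$ in $H^1(\omega_R)$ and
$\nabla\varphi_*\in L^2(\omega_R)$. A point is removable for $H^1$, so
$\varphi_*\in H^1(\omega_R)$, and we may take $\zeta=\varphi_*$. We may assume
that the measures $E_n(u_n;\cdot)$ converge weakly on $B_R$. Choose
$r\in(R/2,R)$ such that the limit gives no mass to $\partial B_r$. Letting
$r'\downarrow r$ in \eqref{compare}, we get
\[
\limsup_nE_n(u_n;B_r)\le\frac12\int_{\omega_r}|\nabla u_*|^2 .
\]
By lower semicontinuity, $u_n\to u_*$ strongly in $H^1(\omega_r)$, and
$P_n(u_n;B_r)\to0$.

\medskip\noindent\emph{Step 3: Convergence in $C^{1,\beta}$ and in $C^0$.}
Lemma~\ref{quantum} now shows that $|u_n|\to1$ uniformly on $\bar\omega_{R/2}$
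and that $W(u_n,g)\to0$ uniformly on $\Gamma\cap\bar B_{R/2}$. So the
representation $u_n=\rho_ne^{i\varphi_n}$ extends to $\bar\omega_{R/2}$, with
$\nabla\varphi_n$ bounded in $L^2$ and $\varphi_n\to\gamma+\theta$ uniformly on
$\Gamma\cap\bar B_{R/2}$. With $h_n=\rho_n-1$, equation \eqref{EL} becomes
\[
\dv(\rho_n^2\nabla\varphi_n)=0,\qquad
\rho_n(1+\rho_n)h_n=\eps_n^2\big(\Delta h_n-\rho_n|\nabla\varphi_n|^2\big).
\]
In particular $\varphi_*$ is harmonic.

Let $2<p<\infty$. Meyers' estimate \cite{Me} says that the gradient of a
solution of $\dv(a\nabla\varphi)=0$ is controlled in $L^{2p}_{\rm loc}$ by its
$L^2$ norm, provided that $\|a-1\|_{L^\infty}$ is small enough in terms of $p$.
So $\nabla\varphi_n$ is bounded in $L^{2p}_{\rm loc}(\omega_{R/2})$. Multiply
the second equation by $\chi^{2p}|h_n|^{p-2}h_n$, where
$0\le\chi\in C_c^\infty(\omega_{R/2})$. Use $p|h|^{p-2}h\Delta h\le\Delta|h|^p$
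and integrate by parts twice. This gives
\[
\int(\chi^2|h_n|)^p\le C\eps_n^2\int(\chi^2|h_n|)^{p-1}
\big(1+\chi^2|\nabla\varphi_n|^2\big),
\]
and so $\|\chi^2h_n\|_{L^p}\le C\eps_n^2$ by H\"older's inequality. By
\eqref{EL}, $\Delta u_n$ is bounded in $L^p_{\rm loc}$, and hence $u_n$ is
bounded in $W^{2,p}_{\rm loc}$. As $p$ is arbitrary, $u_n\to u_*$ in
$C^{1,\beta}_{\rm loc}(\omega_{R/2})$ for every $\beta<1$.

Finally, let $x\in\Gamma\cap B_{R/4}$ and let $t>0$ be small. Since
$\nabla\varphi_n$ is bounded in $L^2$, there is $t_n\in(t,\sqrt t)$ such that
the oscillation of $\varphi_n$ on $\Om\cap\partial B_{t_n}(x)$ is at most
$C|\ln t|^{-1/2}$ (the Courant--Lebesgue lemma). The maximum principle for the
first equation, in $\Om\cap B_{t_n}(x)$, gives
\[
\limsup_n\sup_{\Om\cap B_t(x)}|\varphi_n-\gamma(x)-\theta|\le C|\ln t|^{-1/2}.
\]
Together with the interior convergence, this shows that $u_*$ is continuous up
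to $\Gamma$ and that $u_n\to u_*$ uniformly near $x_0$.

\medskip\noindent\emph{Step 4: Conclusion.}
For $z\in\Sigma$, the convergence is uniform on $\bar\Om\cap\partial B_{r_1}(z)$,
so $q_z$ is also the charge of $B_{r_1}(z)$ for $u_*$. If $z\in\Om$, this is the
degree of $u_*$ at $z$. If $z\in\Gamma$, then $b=0$ in \eqref{charge}, and
$2\pi q_z$ is the drop of $\varphi_*-\gamma$ at $z$. By Step~1, $\Sigma$ thus
consists of $k$ vortices of degree $1$ and $2(\DD-k)$ boojums, alternately light
and heavy. By Corollary~\ref{cor}, $k=\DD$ in case (a) and $k=0$ in case (b).
\qed

\section{Gradients at the boundary}\label{s:layer}

We close by showing that $\Om\setminus\Sigma$ cannot be replaced by
$\bar\Om\setminus\Sigma$ in the $C^{1,\beta}$ convergence. The reason is that
the oblique condition couples the normal derivative of the phase to the modulus.

\begin{proposition}\label{layer}
In the setting of Theorem~\ref{main}, suppose that $u_n\to u_*$ in $C^1$ on a
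neighborhood in $\bar\Om$ of a point $x_0\in\Gamma\setminus\Sigma$. Then
$\partial_\nu u_*(x_0)=0$. Convergence in $C^1_{\rm loc}(\bar\Om\setminus\Sigma)$
never holds in case (b). It also fails in case (a) if $\Om$ is a disc and $g$ is
not real analytic.
\end{proposition}

\begin{proof}
Near $x_0$, the functions $H_n=|u_n|^2-1$ tend to $0$ in $C^1$, and $\nabla u_n$
is bounded. Let $D_n\subset\Om$ be the disc of radius $\eps_n$ which touches
$\Gamma$ at $x_0$. On $D_n$ we have $H_n=H_n(x_0)+o(\eps_n)$. By \eqref{EL},
$\frac12\Delta H_n=|\nabla u_n|^2+\eps_n^{-2}|u_n|^2H_n$. Integrating over $D_n$,
we find
\[
(\pi+o(1))H_n(x_0)+o(\eps_n)
=\frac12\int_{\partial D_n}\partial_\nu H_n-\int_{D_n}|\nabla u_n|^2=o(\eps_n).
\]
So $H_n(x_0)=o(\eps_n)$. Taking the scalar product of the boundary condition in
\eqref{EL} with $ig$, and recalling that $s\le1$, we get
\[
(\partial_\nu u_n,ig)=-\eps_n^{-s}H_n\,(u_n,ig)\longrightarrow0
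\quad\text{at }x_0 .
\]
The left side tends to
$(iu_*,ig)\,\partial_\nu\varphi_*=\cos\alpha\;\partial_\nu\varphi_*$, and
$\cos\alpha\ne0$. This proves the first claim.

Now suppose that $u_n\to u_*$ in $C^1_{\rm loc}(\bar\Om\setminus\Sigma)$, so
that $\partial_\nu\varphi_*=0$ on $\Gamma\setminus\Sigma$. In case (a), if $\Om$
is a disc, the local phases extend harmonically across $\Gamma$ by reflection.
Hence $g=u_*e^{\mp i\alpha}$ is real analytic.

In case (b), $\varphi_*$ is single-valued and harmonic in $\Om$, and bounded on
$\Gamma\setminus\Sigma$. By \eqref{outside}, there are radii $\sigma_j\to0$ with
$\sigma_j\int_{\Om\cap\partial B_{\sigma_j}(z)}|\nabla\varphi_*|^2\le C$ for all
$z\in\Sigma$. So $\varphi_*$ is uniformly bounded on these arcs, and therefore
in $\Om$, by the maximum principle. Let $\chi$ be a cutoff which vanishes near
$\Sigma$. Testing the Neumann problem with $\chi^2\varphi_*$ gives
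\[
\int_\Om\chi^2|\nabla\varphi_*|^2
\le4\|\varphi_*\|_{L^\infty}^2\int_\Om|\nabla\chi|^2 .
\]
Points have zero capacity, so we can let $\chi\to1$ with the right side tending
to $0$. Thus $\varphi_*$ is constant, which contradicts its jumps at the
boojums.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} {\sc S.~Alama, L.~Bronsard, and B.~Galv\~ao-Sousa},
{\em Weak anchoring for a two-dimensional liquid crystal},
Nonlinear Anal., 119 (2015), pp.~74--97.

\bibitem{ABG} {\sc S.~Alama, L.~Bronsard, and D.~Golovaty},
{\em Thin film liquid crystals with oblique anchoring and boojums},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 37 (2020), pp.~817--853.
Statements are quoted from arXiv:1907.04757.

\bibitem{ABM} {\sc S.~Alama, L.~Bronsard, and P.~Mironescu},
{\em Inside the light boojums: a journey to the land of boundary defects},
Anal. Theory Appl., 36 (2020), pp.~128--160.

\bibitem{ABvB} {\sc S.~Alama, L.~Bronsard, and L.~van Brussel},
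{\em On minimizers of the 2D Ginzburg--Landau energy with tangential anchoring},
arXiv:2301.05361.

\bibitem{BBH1} {\sc F.~Bethuel, H.~Brezis, and F.~H\'elein},
{\em Asymptotics for the minimization of a Ginzburg--Landau functional},
Calc. Var. Partial Differential Equations, 1 (1993), pp.~123--148.

\bibitem{BBH2} {\sc F.~Bethuel, H.~Brezis, and F.~H\'elein},
{\em Ginzburg--Landau Vortices}, Birkh\"auser, Boston, 1994.

\bibitem{dPF} {\sc M.~del Pino and P.~L. Felmer},
{\em On the basic concentration estimate for the Ginzburg--Landau equation},
Differential Integral Equations, 11 (1998), pp.~771--779.

\bibitem{Gr} {\sc P.~Grisvard},
{\em Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{IK} {\sc R.~Ignat and M.~Kurzke},
{\em Global Jacobian and $\Gamma$-convergence in a two-dimensional
Ginzburg--Landau model for boundary vortices}, arXiv:1910.06039.

\bibitem{Je} {\sc R.~L. Jerrard},
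{\em Lower bounds for generalized Ginzburg--Landau functionals},
SIAM J. Math. Anal., 30 (1999), pp.~721--746.

\bibitem{Ku} {\sc M.~Kurzke},
{\em Boundary vortices in thin magnetic films},
Calc. Var. Partial Differential Equations, 26 (2006), pp.~1--28.

\bibitem{Me} {\sc N.~G. Meyers},
{\em An $L^p$-estimate for the gradient of solutions of second order elliptic
divergence equations}, Ann. Scuola Norm. Sup. Pisa (3), 17 (1963), pp.~189--206.

\bibitem{Mo} {\sc R.~Moser},
{\em Ginzburg--Landau vortices for thin ferromagnetic films},
AMRX Appl. Math. Res. Express, (2003), pp.~1--32.

\bibitem{Sa} {\sc E.~Sandier},
{\em Lower bounds for the energy of unit vector fields and applications},
J. Funct. Anal., 152 (1998), pp.~379--403.

\bibitem{St} {\sc M.~Struwe},
{\em On the asymptotic behavior of minimizers of the Ginzburg--Landau model in
$2$ dimensions}, Differential Integral Equations, 7 (1994), pp.~1613--1624.

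\end{thebibliography}

\end{document}
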